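\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{folg}[theorem]{Corollary}

\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square $}\smallskip}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\begin{center}
{\Large {\bf A semiregular 2-group with an odd number of orbits on an
extremal code of length $24m$ is dihedral, semidihedral, or elementary abelian.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small
Let $C$ be an extremal self-dual binary code of length $24m$ and let
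$P\leq \Aut(C)$ be a 2-group that is semiregular on the coordinates, as every
2-subgroup is for $m\neq 1,5$.
If $m$ or $\binom{5m}{m}$ is odd, we prove that $C$ is a free $\F_2P$-module
unless $P$ is dihedral, semidihedral or, for odd $m$, isomorphic to $Z_2^3$.
For every $m$ we prove that if $P$ has an odd number of orbits, then $P$ is
dihedral, semidihedral, or elementary abelian, and $C$ is free over each
subgroup of order 2 of $P$.
This extends Nebe's results on 2-subgroups from length 72 to all lengths $24m$.
No computer calculation is needed.
}

\section{Introduction.}

A self-dual code $C\leq \F_2^{24m}$ has minimum distance $d(C)\leq 4m+4$.
It is called extremal if $d(C)=4m+4$. In this case $C$ is doubly even
\cite{Rains} and $m\leq 153$ \cite{Zhang}. Examples are known only for $m=1,2$.
For $m\neq 1,5$ the involutions in $\Aut(C)$ have no fixed points \cite{Bou},
so every 2-subgroup $P$ of $\Aut(C)$ is semiregular: all its orbits on the
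coordinates have length $|P|$.

For length 72, Nebe \cite{Nebe} used the classification of the self-dual
$[36,18,8]$ codes to show that $C$ is a free $\F_2\langle g\rangle$-module for every
involution $g\in\Aut(C)$, and that a subgroup of order 8 is $D_8$ or $Z_2^3$.
For this length it is now known that $|\Aut(C)|\leq 2$, and Tomar has announced that the group
is trivial (see \cite{BK}). Much less is known for larger lengths.
Borello and Willems \cite{BW} asked whether $C$ is free over every fixed point
free involution. Borello and Nebe \cite{BN} proved this under a condition
equivalent to
\begin{equation}\tag{$*$}
m \mbox{ is odd \quad or \quad} \binom{5m}{m} \mbox{ is odd.}
\end{equation}
For odd $m$ they deduced that $Z_8$ and $Q_8$ do not act semiregularly.
The group $Z_4\times Z_2$ remained open, already for length 120 \cite{BC}.

This paper has two main results.
Theorem \ref{main} replaces the involution by an arbitrary semiregular
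2-group, for all $m$ satisfying $(*)$: the code is a free module unless the
group is dihedral, semidihedral, or $Z_2^3$.
Theorem \ref{allm} needs no condition on $m$. It shows that a semiregular
2-group with an odd number of orbits is dihedral, semidihedral, or elementary
abelian, and that $C$ is free over each of its involutions.
This excludes a semiregular $Z_4\times Z_2$ for all odd $m$, and it answers the question of
\cite{BW} for all codes with a transitive automorphism group.
We do not settle that question in full. It remains open for codes with a
smaller Sylow 2-subgroup when $(*)$ fails, first for length 240.

\section{Free modules for 2-groups.}

Let $P$ be a finite 2-group, $\hat P:=\sum_{g\in P}g$, and $M$ a finite
$\F_2P$-module. The number of summands $\F_2P$ in a Krull--Schmidt decomposition
of $M$ is $\dim \hat PM$. Hence $M$ is free if and only if the Tate cohomology group
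$\hat H^0(P,M)=M^P/\hat PM$ is zero, and then all $\hat H^i(P,M)$ vanish.

\begin{theorem}\label{Chou} (Chouinard \cite{Chouinard})
The module $M$ is free if and only if it is free over every elementary abelian subgroup of $P$.
\end{theorem}

For $0\neq x\in \Hom(P,\F_2)=H^1(P,\F_2)$ put $P_x:=\ker x$.
Tensoring $0\to\F_2\to\F_2[P/P_x]\to\F_2\to 0$ with $M$ gives the exact sequence
\begin{equation}\label{gysin}
\hat H^{i-1}(P,M)\xrightarrow{\ x\ }\hat H^{i}(P,M)\xrightarrow{\res}
\hat H^{i}(P_x,M)\xrightarrow{\ \tr\ }\hat H^{i}(P,M)\xrightarrow{\ x\ }\hat H^{i+1}(P,M),
\end{equation}
where the commutative ring $H^*(P,\F_2)$ acts by the cup product
(see \cite{Brown} for Tate cohomology).

We count the Klein four group as dihedral. Two classical facts will identify our groups.

\begin{lemma}\label{groups} (see \cite[\S 1]{Berkovich})
\begin{itemize}
\item[(a)] (Suzuki) A $2$-group that contains a self-centralizing Klein four group
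is dihedral or semidihedral.
\item[(b)] (Taussky) A nonabelian $2$-group whose commutator subgroup has index $4$
is dihedral, semidihedral, or generalized quaternion.
\end{itemize}
\end{lemma}

\section{Self-orthogonal codes with large dual distance.}

In this section $D\subseteq D^\perp\leq\F_2^\ell$ and $h:=\dim D^\perp/D$, so
$|D|=2^{(\ell-h)/2}$. We say that $D$ has {\sf even type} if all weights in $D^\perp$ are even,
that is, if $D$ contains the all-ones vector $\one$. Otherwise $D$ has {\sf odd type}.
We bound $h$ by combining the shadow method of \cite{CS,Rains,BN} with a
divisibility argument of the kind used by Ward \cite{Ward}.

The vectors $s$ with $(s,f)\equiv \wt(f)/2 \pmod 2$ for all $f\in D$ form a
coset of $D^\perp$. It splits into $2^h$ cosets $s+D$, which we call {\sf shadow cosets}.
On each of them the weight is constant modulo 4, and we call this constant its {\sf residue}.

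\begin{lemma}\label{count}
Let $n_r$ be the number of shadow cosets of residue $r$.
If $D$ has even type, then $n_{\ell/2}=2^{h-1}+2^{h/2-1}$ and $n_{\ell/2+2}=2^{h-1}-2^{h/2-1}$.
If $D$ has odd type, then
$$n_r=2^{h-2}+2^{h/2-1}\cos\big(\pi(\ell-2r)/4\big),$$
so all four residues occur if $h\geq 3$.
\end{lemma}

\bew
The MacWilliams identity for the coset $s+D^\perp$ gives
$$\sum_{u\in s+D^\perp} i^{\wt(u)}=\frac1{|D|}\sum_{f\in D}(-1)^{\wt(f)/2}
(1-i)^{\wt(f)}(1+i)^{\ell-\wt(f)}=(1+i)^\ell .$$
So $\sum_r n_ri^r=2^{h/2}e^{\pi i\ell/4}$, while $\sum_r n_r=2^h$.
For even type all residues have the parity of $(s,\one)\equiv\ell/2$.
For odd type $\sum_r(-1)^rn_r=0$. These equations determine the $n_r$.
\eb

For a shadow coset put $W_{s+D}(y):=\sum_{f\in D^\perp}(-1)^{(s,f)}(-y)^{\wt(f)}$.
We write $[y^J]$ for the coefficient of $y^J$ in a power series.

\begin{lemma}\label{formula}
Let $J\geq 0$ and $\alpha$ be integers and let $s+D$ be a shadow coset of residue $J-\alpha$. Then
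\begin{equation}\label{key}
\sum_{u\in s+D}\binom{\frac{\wt(u)-J+\alpha}{4}-1}{J}=
\frac{|D|}{8^J}\,[y^J]\,
\frac{W_{s+D}(y)\,(1+y)^\alpha(1-y)^{6J+4-\ell-\alpha}}{(1-y^4)^{J+1}} .
\end{equation}
This number is an integer, and it is nonnegative if $J$ is even.
\end{lemma}

\bew
Put $X:=(1+y)/(1-y)$ and $t:=X^4-1=8y(1+y^2)(1-y)^{-4}$. The MacWilliams identity reads
$\sum_{u\in s+D}X^{\wt(u)}=|D|(1-y)^{-\ell}W_{s+D}(y)$.
The left side of \eqref{key} is the coefficient of $t^J$ in
$X^{\alpha-J-4}\sum_uX^{\wt(u)}$, so it is the residue at 0 of the differential
$$|D|\,X^{\alpha-J-4}(1-y)^{-\ell}\,W_{s+D}(y)\,t^{-J-1}\,dt .$$
Substituting $dt=8(1+y)^3(1-y)^{-5}dy$ gives the right side.
Finally, for every integer $k$ the number $\binom kJ$ is an integer, and it is nonnegative for even $J$.
\eb

By Lucas' theorem $\binom{5j}{j}$ is odd if and only if the binary expansion of $j$
has no two ones at distance two. We call such $j$ {\sf good}.
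Then $2j$ is good if and only if $j$ is good, and this holds if and only if
$\binom{j+\lfloor j/4\rfloor}{j}$ is odd.
Part (a) of the next result is essentially contained in \cite[Theorem 2.1]{BN}.

\begin{prop}\label{div}
Assume that $d(D^\perp)>j$.
\begin{itemize}
\item[(a)] Let $\ell=6j$, where $j\equiv 2\pmod 4$, or $j$ is even and good.
Then either $h=0$, or $h=2$ and $D$ has odd type.
\item[(b)] Let $\ell=6j$, where $j$ is odd and good. Then $h\leq 4$, and $h\leq 2$ if $D$ has odd type.
\item[(c)] Let $\ell=6j+3$, where $2j+1$ is good. Then $h\leq 3$.
\end{itemize}
\end{prop}

\bew
We use \eqref{key} with $J=j$, so only the constant term 1 of $W_{s+D}$ contributes.
Put $\mu:=\lfloor j/4\rfloor$ and $B:=\binom{j+\mu}{\mu}=[y^{4\mu}](1-y^4)^{-j-1}$.
In each part we suppose that the assertion fails. The shadow cosets that we use then exist
by Lemma \ref{count}.

(a) Take $\alpha=2$, so the residue is $j-2\equiv \ell/2+2$. The value of \eqref{key} is
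$$2^{-h/2}[y^j](1-y^2)^2(1-y^4)^{-j-1}.$$
For $j\equiv2\pmod 4$ this is negative, which is impossible.
For $j=4\mu$ it equals $2^{-h/2}\cdot 6B/5$ with $B$ odd. So $h=2$ and the value is an odd integer.
By our supposition $D$ then has even type, and $u\mapsto u+\one$ is a fixed point free involution of $s+D$.
It replaces a summand $\binom kj$ by $\binom{j-1-k}{j}=\binom kj$. So the value is even, a contradiction.

(b) For even type take $\alpha=4$, which gives the value $2^{-h/2}\cdot4B$.
For odd type take $\alpha=3$, which gives $\pm2^{-h/2}\cdot 2B$.
As $B$ is odd, neither is an integer.

(c) Since $2j+1$ is good, $j$ is good and $j\equiv0,1\pmod 4$. The type is odd because $\ell$ is odd.
For $\alpha=1$ the value is $2^{(3-h)/2}B$, which is not an integer.
\eb

For odd type, positivity gives a bound that does not depend on the digits of $j$.

\begin{prop}\label{pos}
Let $\ell=6j$ with $j\leq153$ odd. If $D$ has odd type and $d(D^\perp)>j$, then $h\leq4$.
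\end{prop}

\bew
If $h\geq 8$, adjoin to $D$ a word of even weight from $D^\perp\setminus\langle D,\one\rangle$.
This preserves the hypotheses and lowers $h$ by 2. So it suffices to exclude $h=6$.

For an integer $\delta$ let $W_\delta=\sum_iw_{\delta,i}y^i$ be the sum of the $W_{s+D}$
over the shadow cosets of residue $3j+2-\delta$. It depends only on $\delta$ modulo 4.
We have $w_{\delta,i}=0$ for $0<i\leq j$, and Lemma \ref{count} gives
$w_{\delta,0}=12,16,20,16$ for $\delta=0,1,2,3$.
The sum of $(-1)^{(s,f)}$ over all shadow cosets is $64(-1)^{\wt(f)/2}$ for $f\in D$
and 0 for $f\in D^\perp\setminus D$. Moreover $(-1)^\delta=-(-1)^{(s,\one)}$, and $\ell/2$ is odd. Hence
$$\sum_{\delta=0}^3W_\delta=64\sum_{f\in D}(-y^2)^{\wt(f)/2},\qquad
\sum_{\delta=0}^3(-1)^\delta W_\delta=64\sum_{f\in \one+D}(-y^2)^{\wt(f)/2},$$
and therefore
\begin{equation}\label{signs}
\sum_{\delta=0}^3w_{\delta,4k+2}\leq0,\qquad \sum_{\delta=0}^3(-1)^\delta w_{\delta,4k}\geq0
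\qquad\mbox{for all }k.
\end{equation}
For even $J$, Lemma \ref{formula} with $\alpha=3(J-j)+2+\delta$ shows that
$$G_J(\delta):=[y^J]\,W_\delta(y)\Big(\frac{1+y}{1-y}\Big)^{\delta}\,
\frac{(1-y^2)^{3(J-j)+2}}{(1-y^4)^{J+1}}\ \geq\ 0 .$$
With $Y:=y^2$, the even parts of $\big(\frac{1+y}{1-y}\big)^{\pm\delta}$ for $\delta=1,2,3$ are
$$e_1=\frac{1+Y}{1-Y},\qquad e_2=\frac{1+6Y+Y^2}{(1-Y)^2},\qquad
e_3=\frac{1+15Y+15Y^2+Y^3}{(1-Y)^3}.$$
From now on let $J:=j+1$.

First let $j=4\mu+1$. Since $(12+32e_1+20e_2)(1-Y)^5=32(1-Y)^3(2+3Y)$, we get
$$0\leq\sum_{\delta=-1}^{2}G_J(\delta)=\sum_{\delta=0}^3w_{\delta,J}
+32\left(7\binom{5\mu+1}{\mu-1}-3\binom{5\mu+2}{\mu}\right).$$
The quotient of the two binomial coefficients is $\mu/(5\mu+2)<1/5$.
So the right side is negative by \eqref{signs}, a contradiction.

Now let $j=4\mu+3$. Write $G(\pm\delta)$ for $G(\delta)+G(-\delta)$ and consider
$$\Gamma:=G_{J+2}(0)+\tfrac34G_{J+2}(\pm1)+\tfrac12G_{J+2}(\pm2)+\tfrac14G_{J+2}(\pm3)
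+8G_J(0)+8G_J(\pm3)\ \geq\ 0 .$$
The series that multiplies $W_\delta$ in $G_{J+2}(\delta)$ begins with
$1+2\delta y+(2\delta^2-11)y^2$. Hence the $w_{\delta,J+1}$ cancel in $\Gamma$, and
the $w_{\delta,i}$ with $i>0$ contribute
$$\sum_{\delta=0}^3w_{\delta,J+2}-3\sum_{\delta=0}^3(-1)^\delta w_{\delta,J},$$
which is at most 0 by \eqref{signs}. For the contribution of the $w_{\delta,0}$ we compute
\begin{align*}
(12+24e_1+20e_2+8e_3)(1-Y)^{11}&=32(1-Y)^8(2+5Y+Y^2),\\
(96+256e_3)(1-Y)^5&=32(1-Y)^2(11+111Y+129Y^2+5Y^3).
\end{align*}
Only the odd powers of $Y$ in the first polynomial and the even powers in the second one matter.
With $z:=Y^2$ we obtain
\begin{align*}
\Gamma&\leq 32\,[z^{\mu+1}]\left(\frac{-11+20z+182z^2+68z^3-3z^4}{(1-z)^{4\mu+7}}
+\frac{11-82z+119z^2}{(1-z)^{4\mu+5}}\right)\\
&=128\,[z^{\mu}]\,\frac{-21+119z-63z^2+29z^3}{(1-z)^{4\mu+7}}\\
&=1024\binom{5\mu+6}{\mu}\frac{8\mu^3-318\mu^2-635\mu-315}{(5\mu+6)(5\mu+5)(5\mu+4)} .
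\end{align*}
This is negative because $\mu\leq37$, again a contradiction.
\eb

\section{The fixed codes of 2-groups.}

From now on $C\leq\F_2^{24m}$ is an extremal self-dual code, and $q$ is the largest
power of 2 dividing $2m$. Let $P\leq\Aut(C)$ be a semiregular 2-group with
$\ell=24m/|P|$ orbits. Then $|P|\leq4q$, with equality if and only if $\ell$ is odd.

Let $C(P)$ be the fixed code of $P$. We extend the two maps of \cite{Nebe}:
the map $\pi:C(P)\to\F_2^\ell$ keeps one coordinate from each orbit, and
$\Phi:C\to\F_2^\ell$ adds the coordinates in each orbit.
A $P$-fixed vector with values $u\in\F_2^\ell$ on the orbits has inner product $(u,\Phi(c))$ with $c$. So
$$D:=\Phi(C)=\pi(\hat PC)\subseteq\pi(C(P))=D^\perp,\qquad d(D^\perp)>4m/|P| .$$
Thus $U(P):=\hat H^0(P,C)\cong D^\perp/D$ carries a nondegenerate symmetric bilinear form.
Its dimension $h(P)$ has the parity of $\ell$.

We call $P$ {\sf free} if $C$ is a free $\F_2P$-module. This means that $h(P)=0$, or equivalently
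that $\pi(C(P))$ is self-dual. Subgroups of free groups in this sense are free.
By the {\sf type} of $P$ we mean the type of $D$. It is even if and only if the form on $U(P)$ is alternating.
Groups of order 2 have even type, since $C$ is doubly even.

\begin{lemma}\label{bounds}
\begin{itemize}
\item[(a)] If $|P|=q$, or if $|P|\leq q$ and $m$ is good, then $P$ is free or of odd type with $h(P)=2$.
\item[(b)] If $|P|=2q$ and $P$ has odd type, then $h(P)\leq4$.
\item[(c)] If $|P|=2q$ and $m$ is good, then $h(P)\leq 4$, and $h(P)\leq2$ for odd type.
\item[(d)] If $|P|=4q$ and $m$ is good, then $h(P)\leq3$.
\end{itemize}
\end{lemma}

\bew
Let $m'=2m/q\leq153$ be the odd part of $m$.
Apply Propositions \ref{div} and \ref{pos} with $j=4m/|P|$ if $|P|\leq2q$,
and with $j=(m'-1)/2$ if $|P|=4q$.
\eb

The next two lemmas compare $P$ with its maximal subgroups.
For $0\neq x\in\Hom(P,\F_2)$ put $K_x:=\{u\in U(P)\mid xu=0\}$.

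\begin{lemma}\label{index2}
Let $t\in P\setminus P_x$.
\begin{itemize}
\item[(a)] $K_x^\perp=x\hat H^{-1}(P,C)$ and $h(P_x)=2\dim K_x$.
\item[(b)] The rank of $1+t$ on $U(P_x)$ equals the rank of the form on $K_x$.
\item[(c)] If $P_x$ has even type, then the form on $K_x$ is alternating.
\item[(d)] $(u,tu)=0$ for all $u\in U(P_x)$. In particular $t$ acts nontrivially on $U(P_x)$ if $P_x$ has odd type.
\end{itemize}
\end{lemma}

\bew
Every $P$-orbit consists of two $P_x$-orbits, which are interchanged by $t$. This proves (d).
In degree 0 the map $\tr$ adds the two corresponding coordinates and $\res$ repeats each coordinate.
So these maps are adjoint, $\res\circ\tr=1+t$, and $\tr$ preserves the parity of weights.
By \eqref{gysin} the image of $\tr$ is $K_x$. This gives (c), and it shows that $\ker(\res)=K_x^\perp$.
Now (a) follows from \eqref{gysin}, and the rank of $1+t$ is $\dim K_x-\dim(K_x\cap K_x^\perp)$.
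\eb

\begin{lemma}\label{operators}
Assume that $P$ is not free. Let $H\leq\Hom(P,\F_2)$ be a subspace of dimension $r\geq1$
such that $P_x$ is free for all $0\neq x\in H$.
\begin{itemize}
\item[(a)] $h(P)\geq r$.
\item[(b)] If $t\in\Aut(C)$ normalizes $P$ and fixes $H$ pointwise, then the rank of $1+t$ on $U(P)$
is $0$ or at least $r$.
\item[(c)] If $h(P)<2r$, then $P$ has odd type.
\end{itemize}
\end{lemma}

\bew
By \eqref{gysin} every nonzero $x\in H$ acts bijectively on $\hat H^*(P,C)$.
Fix $0\neq x_0\in H$ and define endomorphisms $T_x:=x_0^{-1}x$ of $U(P)$ for $x\in H$.
They commute, depend linearly on $x$, and are invertible for $x\neq0$.
Let $A$ be the algebra they generate.
If $u$ is a nonzero vector in a subquotient of the $A$-module $U(P)$, then $x\mapsto T_xu$ is injective.
So every nonzero subquotient has dimension at least $r$.
This proves (a). It also proves (b), because $t$ commutes with $A$.

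For (c) we first show that $T_x$ is self-adjoint. We may assume that $x\neq0,x_0$.
Then $Q:=P_x\cap P_{x_0}$ is free and has index 4 in $P$.
Let $u\in C(P)$, and let $u'\in C(P)$ represent $T_xu$.
The equation $xu=x_0u'$ in $H^1(P,C)$ says that there is a $c\in C$ with
$$gc+c=x(g)u+x_0(g)u'\qquad\mbox{for all }g\in P .$$
In particular $c\in C(Q)$. If $u_i,u_i'$ are the values of $u,u'$ on the $i$-th $P$-orbit, then the
values of $c$ on the four $Q$-orbits inside it are
$\gamma,\ \gamma+u_i,\ \gamma+u_i',\ \gamma+u_i+u_i'$ for some $\gamma\in\F_2$.
Let $w,w',d$ be a second such triple. These four orbits contribute $u_iw_i'+u_i'w_i$
to the inner product of $c$ and $d$ in the self-dual code $\pi(C(Q))$.
Summing over $i$ gives $(u,T_xw)=(T_xu,w)$.

If $h(P)<2r$, then $U(P)$ is a simple $A$-module. So $A$ is a finite field of characteristic 2
that consists of self-adjoint maps, and $U(P)=Au$ for some $u\neq0$.
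For even type we would get $(a^2u,u)=(au,au)=0$ for all $a\in A$.
Every element of $A$ is a square, so the form would be degenerate.
\eb

\section{The main results.}

\begin{theorem}\label{allm}
Let $C$ be an extremal self-dual code of length $24m$ and let $S\leq\Aut(C)$ be a
semiregular $2$-group with an odd number of orbits.
\begin{itemize}
\item[(a)] $C$ is a free module over every normal subgroup of index $4$ in $S$.
\item[(b)] $S$ is dihedral, semidihedral, or elementary abelian.
\item[(c)] For every involution $g\in S$ the code $C$ is a free $\F_2\langle g\rangle$-module, and
$\pi(C(\langle g\rangle))$ is a self-dual $[12m,6m,\geq2m+2]$ code.
\end{itemize}
\end{theorem}

\bew
We have $|S|=4q\geq8$, and $h(S)$ is odd. In particular $S$ is not free.

(a) Let $P$ be normal of index 4 and not free. By Lemma \ref{bounds}(a) it has odd type and $h(P)=2$.
By Lemma \ref{index2}(d) every involution of $S/P$ acts nontrivially on $U(P)$.
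So $S/P$ embeds into the group ${\rm GL}_2(\F_2)$ of order 6, which is impossible.
It follows that all normal subgroups of index at least 4 are free.

(b) Suppose that $S$ is none of these groups. If $S$ had only one involution, then
$S$ would be free by (a) and Theorem \ref{Chou}. So $S$ is neither cyclic nor generalized quaternion,
and $|S/S'|\geq8$ by Lemma \ref{groups}(b).
The Frattini subgroup $F$ of $S$ is nontrivial and has index at least 4.
Choose a normal subgroup $R$ of $S$ of index 2 in $F$, with $S'\leq R$ in the case $S'\neq F$.
Squaring defines a nonzero quadratic form $\theta:S/F\to F/R=\F_2$.
As an element of $H^2(S/F,\F_2)$ it is the class of the central extension $S/R$,
so it inflates to zero in $H^2(S,\F_2)$.

The group $R$ is free, so $U(P)=\hat H^0(P/R,C(R))$ for $R\leq P\leq S$.
Let $F\leq P\leq S$ and assume that $P$ is not free. Theorem \ref{Chou}, applied to the module $C(R)$,
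gives a subgroup $R\leq E\leq P$ that is not free and has $E/R$ elementary abelian.
As $F/R$ is central of order 2, we may assume that $F\leq E$. Then $E$ is a proper normal subgroup of $S$,
so it has index 2 by (a), and $\theta$ vanishes on $E/F$.
Taking $P=S$ we see that $\theta=x_1x_2$ with nonzero $x_1,x_2\in\Hom(S,\F_2)$.
Taking $P=S_x$ we see that $S_x$ is free for $x\neq 0,x_1,x_2$.

Since $x_1x_2=0$ in $H^2(S,\F_2)$, Lemma \ref{index2}(a) gives $K_{x_1}^\perp\subseteq K_{x_2}$ in $U(S)$.
If $x_1=x_2$, then the form on $K_{x_1}$ has the odd rank $h(S)-2\dim K_{x_1}^\perp$.
If $x_1\neq x_2$, then $K_{x_1}\cap K_{x_2}\subseteq K_{x_1+x_2}=0$.
Then $U(S)$ is the orthogonal direct sum of $K_{x_1}$ and $K_{x_2}$, and one summand has odd dimension.
So in both cases we may assume that the form on $K_{x_1}$ has odd rank.

Put $E:=S_{x_1}$ and let $t\in S\setminus E$. By Lemma \ref{index2}(b),(c) the group $E$ has odd type
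and $1+t$ has odd rank on $U(E)$. Lemma \ref{bounds}(b) gives $h(E)\leq4$.
As $(1+t)^2=0$ on $U(E)$, the rank of $1+t$ is exactly 1.

The group $E/S'$ is not cyclic. Indeed, if $S'=F$, then it is elementary abelian of order at least 4.
If $S'\neq F$, then $S/R$ is abelian, so $\theta=x_1^2$, and the quotient $E/R$ of $E/S'$
is elementary abelian of order $|S/F|\geq4$.
Hence $H:=\Hom(E/S',\F_2)$ has dimension at least 2. It is fixed pointwise by $t$, and
the kernels in $E$ of its nonzero elements are normal of index 4 in $S$, hence free.
By Lemma \ref{operators}(b) the rank of $1+t$ cannot be 1. This contradiction proves (b).

(c) If $q=2$, then $\langle g\rangle$ is free by Lemma \ref{bounds}(a), since it has even type.
If $S$ is elementary abelian, then (a) applies.
So let $q\geq4$ and let $S$ be dihedral or semidihedral.
The group $S'$ is cyclic of order $q$, and it is free by (a).
We may therefore assume that $g\notin S'$. Then $g$ inverts $S'$.
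For $k\mid q$ let $A_k\leq S'$ be the subgroup of order $k$, and put $P_k:=\langle A_k,g\rangle$.

Let $2\leq k\leq q/2$ and let $t$ generate $A_{2k}$. Then $t$ normalizes the dihedral group $P_k$,
whose maximal subgroups are $P_{k/2}$, $tP_{k/2}t^{-1}$ and $A_k$.
They are the kernels of homomorphisms $x$, $x'$ and $x+x'$. In $U(P_k)$ we have
$$K_{x'}=tK_x\qquad\mbox{and}\qquad K_x\cap K_{x'}\subseteq K_{x+x'}=0 .$$
So $h(P_{k/2})=2\dim K_x\leq h(P_k)$. Since $|P_{q/2}|=q$, Lemma \ref{bounds}(a) gives
$h(P_2)\leq h(P_{q/2})\leq2$.

Now take $k=2$ and suppose that $P_1=\langle g\rangle$ is not free. Then there is a nonzero $u\in K_x$,
and $u,tu$ is a basis of $U(P_2)$. We have $(u,u)=0$ by Lemma \ref{index2}(c), and
$(u,tu)=0$ by Lemma \ref{index2}(d) for the subgroup $P_2$ of $P_4$.
So the form on $U(P_2)$ is degenerate, a contradiction.
\eb

\begin{theorem}\label{main}
Let $C$ be an extremal self-dual code of length $24m$, where $m$ or $\binom{5m}{m}$ is odd,
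and let $P\leq\Aut(C)$ be a semiregular $2$-group.
Then $C$ is a free $\F_2P$-module and $\pi(C(P))=\Phi(C)$ is self-dual, unless
$P$ is dihedral or semidihedral, or $m$ is odd and $P\cong Z_2^3$.
\end{theorem}

\bew
Subgroups of order 2 have even type, so they are free by Lemma \ref{bounds}(a).
By Theorem \ref{Chou} all cyclic subgroups of $P$ are free.
If $m$ is odd, then $|P|\leq8$, and the case $|P|=8$ is covered by Theorem \ref{allm}(b).

Let $m$ be even and good, so $q\geq4$. Assume that $P$ is not free, and let $E\leq P$ be minimal
among the subgroups that are not free. By Theorem \ref{Chou} we have $E\cong Z_2^r$, and $r\geq2$.
Lemma \ref{operators} applies to $E$ with $H=\Hom(E,\F_2)$, so $h(E)\geq r$.

If $|E|=4q$, then $r\geq4$, contrary to Lemma \ref{bounds}(d).
If $|E|=2q$, then $r\geq3$ and $h(E)\leq4$ by Lemma \ref{bounds}(c).
So $E$ has odd type by Lemma \ref{operators}(c), and then even $h(E)\leq2<r$.
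Therefore $|E|\leq q$. By Lemma \ref{bounds}(a) the group $E$ has odd type and $h(E)=2$, so $r=2$.

Suppose that $E$ is not self-centralizing in $P$. Choose $t\in P\setminus E$ that centralizes $E$ and has $t^2\in E$.
By Lemma \ref{index2}(d) the map $1+t$ is nonzero on $U(E)$. Its square is zero, so it has rank 1,
contrary to Lemma \ref{operators}(b). Now Lemma \ref{groups}(a) completes the proof.
\eb

The dihedral exception is necessary. The extended quadratic residue code of length 48 has
dimension 24 and admits the dihedral Sylow 2-subgroup of order 16 of ${\rm PSL}_2(47)$.
We do not know whether the semidihedral exception is necessary.

A module for a finite group is projective over $\F_2$ if and only if it is free over a Sylow 2-subgroup.
So Theorem \ref{main} gives the following statement about the full automorphism group.

\begin{folg}
Let $C$ be an extremal code of length $24m$ with $m$ even and $\binom{5m}{m}$ odd,
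for instance of length $96$, $144$, $192$ or $288$.
Then $C$ is a projective $\F_2\Aut(C)$-module, or the Sylow $2$-subgroups of $\Aut(C)$
are dihedral or semidihedral. The second alternative holds whenever $4q$ divides $|\Aut(C)|$.
\end{folg}

\begin{folg}
Let $C$ be an extremal code of length $24m$ with $m$ odd.
Then every semiregular subgroup of order $8$ of $\Aut(C)$ is $D_8$ or $Z_2^3$.
If $m\neq1,5$, then $\Aut(C)$ has no subgroup $Z_4\times Z_2$.
\end{folg}

For length 120 this removes $Z_4\times Z_2$, and every group containing it, from the list in \cite{BC}
of possible automorphism groups with fixed point free involutions.

\begin{folg}
Let $C$ be an extremal code of length $24m$ with $m\neq1,5$, and assume that $\Aut(C)$ is transitive.
Then $C$ is a free $\F_2\langle g\rangle$-module for every involution $g\in\Aut(C)$, and the
Sylow $2$-subgroups of $\Aut(C)$ are dihedral, semidihedral, or elementary abelian.
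\end{folg}

\bew
The Sylow 2-subgroups are semiregular by \cite{Bou}, and $24m$ divides $|\Aut(C)|$.
So they have order $4q$, and Theorem \ref{allm} applies to each of them.
\eb

\begin{thebibliography}{99}
\small
\bibitem{BK} J.-H. Baek, J.-L. Kim, The automorphism group of a self-dual $[72,36,16]$ code has order at most 2.
arXiv:2612.10610 (2026).
\bibitem{Berkovich} Y. Berkovich, Groups of Prime Power Order, Vol. 1. De Gruyter, Berlin, 2008.
\bibitem{BC} M. Borello, J. de la Cruz, Some new results on the self-dual $[120,60,24]$ code.
Finite Fields Appl. 50 (2018), 17--34. arXiv:1706.08114.
\bibitem{BN} M. Borello, G. Nebe, On involutions in extremal self-dual codes and the dual distance of
semi self-dual codes. Finite Fields Appl. 33 (2015), 80--89. arXiv:1401.6036.
\bibitem{BW} M. Borello, W. Willems, Automorphisms of order $2p$ in binary self-dual extremal codes of
length a multiple of 24. IEEE Trans. Inform. Theory 59 (2013), 3378--3383.
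\bibitem{Bou} S. Bouyuklieva, On the automorphisms of order 2 with fixed points for the extremal
self-dual codes of length $24m$. Des. Codes Cryptogr. 25 (2002), 5--13.
\bibitem{Brown} K. S. Brown, Cohomology of Groups. Springer, New York, 1982.
\bibitem{Chouinard} L. G. Chouinard, Projectivity and relative projectivity over group rings.
J. Pure Appl. Algebra 7 (1976), 287--302.
\bibitem{CS} J. H. Conway, N. J. A. Sloane, A new upper bound on the minimal distance of self-dual codes.
IEEE Trans. Inform. Theory 36 (1990), 1319--1333.
\bibitem{Nebe} G. Nebe, An extremal $[72,36,16]$ binary code has no automorphism group containing
$Z_2\times Z_4$, $Q_8$, or $Z_{10}$. Finite Fields Appl. 18 (2012), 563--566. arXiv:1109.1680.
\bibitem{Rains} E. M. Rains, Shadow bounds for self-dual codes.
IEEE Trans. Inform. Theory 44 (1998), 134--139.
\bibitem{Ward} H. N. Ward, A bound for divisible codes. IEEE Trans. Inform. Theory 38 (1992), 191--194.
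\bibitem{Zhang} S. Zhang, On the nonexistence of extremal self-dual codes.
Discrete Appl. Math. 91 (1999), 277--286.
\end{thebibliography}

\end{document}
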